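# A short proof of the Brownian earthworm theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Burdzy, Chen and Pal: if two reflected Brownian motions outside a small ball in a three-dimensional flat torus share their driving noise, then almost surely their distance does not tend to 0. Near the diagonal, the logarithm of the distance becomes a local submartingale when an explicit Newtonian potential is added to it.

*MSC:* 60J65. *Keywords:* reflected Brownian motion, synchronous coupling.

## 1. Introduction

Imagine a ball that wanders at random through fine soil and shoves aside every grain it touches. Can it press two grains together? Burdzy, Chen and Pal [6] called the ball a Brownian earthworm. They showed that in a three-dimensional torus the answer is no, provided the ball is small. We derive their theorem from Itô's formula and one explicit computation.

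Let $\mathbb T_1=(\mathbb R/2\mathbb Z)^3$, with geodesic distance $\operatorname{dist}$. For $0<r<1$, remove the closed ball with center $0$ and radius $r$, and call the remaining domain $D$. Write $\mathbf n$ for the unit normal on $\partial D$ that points into $D$. Given a standard three-dimensional Brownian motion $B$ and points $x_0,y_0\in\overline D$, consider the equations

$$X_t=x_0+B_t+\int_0^t\mathbf n(X_s)\,dL^X_s,\qquad Y_t=y_0+B_t+\int_0^t\mathbf n(Y_s)\,dL^Y_s. \tag{1.1}$$

The processes $X,Y$ are continuous and stay in $\overline D$. The local times $L^X,L^Y$ are continuous and nondecreasing, start at 0, and grow only when the corresponding process is on $\partial D$. By Lions and Sznitman [12], these equations have a pathwise unique adapted solution, and hence $(X,Y)$ is a Markov process. One may think of $X$ and $Y$ as two grains viewed from the center of the earthworm.

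**Theorem 1.1** (Burdzy, Chen and Pal). *There exists $r_0>0$ such that, whenever $r\le r_0$ and $x_0\neq y_0$,*

$$\limsup_{t\to\infty}\operatorname{dist}(X_t,Y_t)>0\quad\text{a.s.}$$

Our argument also shows that $X$ and $Y$ never meet, which is Lemma 2.2 of [6]. It gives the explicit value $r_0=1/12$; see Remark 4.3.

Planar domains often behave in the opposite way. The distance tends to 0 in polygonal and lip domains [4], and in smooth domains with at most one hole, under nondegeneracy assumptions on the curvature [5]. Noncoalescence in finite time was proved by Cranston and Le Jan [8, 9] for the disc and other convex planar domains, and by Sheu [13] for reflection on a sphere. A related model with two grains of positive size is studied in [3].

The only earlier proof of Theorem 1.1 known to us is the one in [6]. It evaluates a Lyapunov exponent by excursion theory and approximates $X-Y$ using the derivative of the stochastic flow [2, 7]. It then estimates the probabilities of the many ways in which the approximation could fail. We use none of these results. We do not compute the exponent, nor do we address the conjectures in [6] on stationary distributions.

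Here is the idea of the proof. As explained in [5, 6], two effects compete. The curvature of the sphere drives the processes apart. A push received by one process, while the other is farther from the sphere, brings them together. We correct $\log|X-Y|$ by a potential evaluated at the midpoint of $X$ and $Y$. The potential comes from a positive charge at the center of the ball and a negative charge spread over a segment. The segment is parallel to $X-Y$ and protrudes slightly from the ball at both ends.

The potential is harmonic, so it creates no drift away from $\partial D$. A push that shortens $X-Y$ also turns the segment away from the midpoint, and the gain in potential pays for the loss in distance. The total charge is positive, which lets us flatten the potential at a large distance and place it on the torus. These requirements can be met simultaneously because $2\sqrt2<3$.

Correcting the logarithm of a distance by a function of position and direction is a standard device for smooth stochastic flows; see Khasminskii [11] and Baxendale and Stroock [1]. The potential of a segment is classical [10]. Our contribution is the choice of this potential as the correction, together with the boundary inequality in Theorem 3.1.

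Section 2 contains notation and a simple path property. Section 3 proves the boundary inequality, using a calculus lemma that is verified in the Appendix. Theorem 1.1 is proved in Section 4.

## 2. Preliminaries

### 2.1. General

Brownian scaling lets us replace the ball by the unit ball and the torus by $\mathbb T_\rho=(\mathbb R/2\rho\mathbb Z)^3$, where $\rho=1/r$. We do so from now on and assume that $\rho>2$. Points of $\mathbb T_\rho$ are identified with their representatives in $[-\rho,\rho)^3$. Thus $\partial D=\{|x|=1\}$ and $\mathbf n(x)=x$. We must prove the theorem for all large $\rho$.

Let $R_t=\operatorname{dist}(X_t,Y_t)$, and let $(\mathcal F_t)$ be the filtration of $B$.

### 2.2. Coordinates for pairs in the torus

If $0<\operatorname{dist}(x,y)<1$, let $x-y\in\mathbb R^3$ be the shortest vector from $y$ to $x$, and put

$$\varepsilon=|x-y|,\qquad u=(x-y)/\varepsilon,\qquad m=y+\tfrac12(x-y). \tag{2.1}$$

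We use the same notation for pairs in $\mathbb R^3$. A common translation of $x$ and $y$ translates $m$ and leaves $\varepsilon$ and $u$ unchanged. We call the pair $(x,y)$ *aligned* if $m\in\{\lambda u:|\lambda|\le2\}$.

### 2.3. A path property of couplings

Our corrected logarithm will be infinite at some aligned pairs. The following lemma allows us to start the argument away from them.

**Lemma 2.1.** *Almost surely, every nonempty open time interval on which $0<R_t<1$ contains a rational $t$ such that $(X_t,Y_t)$ is not aligned.*

*Proof.* Let $\phi$ be a smooth function on $\mathbb T_\rho$ that equals $|x|$ near $\partial D$. If $X$ stayed on $\partial D$ during an interval $[s,t]$ with $s<t$, then $\phi(X)$ would be constant there while gaining quadratic variation $t-s$. So the closed set $\{t:X_t\in\partial D\}$ is a.s. nowhere dense, and the same holds for $Y$. Every open interval therefore contains rationals $s<t$ such that neither process touches $\partial D$ during $[s,t]$.

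Write $m_s,u_s$ for the coordinates (2.1) of $(X_s,Y_s)$. For $s<t$ as above we have $u_t=u_s$ and $m_t=m_s+B_t-B_s$. For fixed $s<t$, the point $m_s+B_t-B_s$ has a conditional density given $\mathcal F_s$, so it a.s. avoids the segment $\{\lambda u_s:|\lambda|\le2\}$. There are only countably many rational pairs $(s,t)$, and the lemma follows. ∎

## 3. The sign of the boundary term

In this section we work in $\mathbb R^3$. Fix the constants

$$\ell=1.05,\qquad q=\sqrt{1+\ell^2}=1.45,\qquad c=2.99.$$

What matters is that $\ell>1$ and $2q<c<3$.

For a unit vector $u$, let $I_u=\{su:|s|\le\ell\}$. For $m\ne0$, define

$$U(m,u)=\frac1\ell\int_{-\ell}^{\ell}\frac{ds}{|m-su|},\qquad h(m,u)=\frac{c}{|m|}-q\,U(m,u). \tag{3.1}$$

Where $m\notin I_u$, the function $h$ is smooth in $(m,u)$ and harmonic in $m$. Where $m\in I_u$, we have $U=\infty$. By Fatou's lemma $U$ is lower semicontinuous, so $h$ is continuous as a map into $[-\infty,\infty)$. Also, $h(m,-u)=h(m,u)$.

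In the coordinates (2.1), let

$$f(x,y)=\log\varepsilon+h(m,u).$$

**Theorem 3.1.** *There exists $\varepsilon_0\in(0,1/20)$ with the following property. If $|x|=1\le|y|$, $0<|x-y|\le\varepsilon_0$ and $f(x,y)>-\infty$, then*

$$\langle\nabla_xf(x,y),x\rangle>0.$$

The function $U$ depends only on the cylindrical coordinates

$$z=\langle m,u\rangle,\qquad p=|m\times u|.$$

The distances from $m$ to the endpoints of $I_u$ are $d_\pm=\sqrt{p^2+(z\pm\ell)^2}$. Put

$$S=\frac1{d_+}+\frac1{d_-},\qquad K=\frac{4}{d_+d_-(d_++d_-)},\qquad Q=\sqrt{|m|^2+\ell^2}.$$

The next lemma is proved in the Appendix.

**Lemma 3.2.** *Suppose that $p>0$. Then*

$$-p\,\partial_pU=S-z^2K,\qquad -\partial_zU=zK. \tag{3.2}$$

*Moreover, for every real $\mu\le Q^2/2$,*

$$S\ge\frac2Q,\qquad S-\mu K\ge\frac{2(Q^2-\mu)}{Q^3}. \tag{3.3}$$

*Proof of Theorem 3.1.* Since $|m|\le1+\varepsilon/2<\ell$ and $m\notin I_u$, we have $p>0$. Keep $y$ fixed, replace $x$ by $e^tx$, and let a dot denote the derivative at $t=0$. We have to show that $\dot f>0$.

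*Step 1.* We differentiate the coordinates. From

$$\varepsilon p=|x\times y|,\qquad \varepsilon z=\tfrac12(|x|^2-|y|^2),\qquad x=m+\tfrac12\varepsilon u,$$

we obtain, in turn,

$$(\varepsilon p)^{\boldsymbol\cdot}=\varepsilon p,\qquad (\varepsilon z)^{\boldsymbol\cdot}=1,\qquad \dot\varepsilon=\langle x,u\rangle=z+\varepsilon/2.$$

Let $w=-z/\varepsilon$. Then $w\ge0$, because $|y|\ge|x|$. Using $1=|x|^2=p^2+(z+\varepsilon/2)^2$ for the last formula, we get

$$\frac{\dot\varepsilon}{\varepsilon}=\frac12-w,\qquad \frac{\dot p}{p}=\frac12+w,\qquad \dot z=\frac{1-z\dot\varepsilon}{\varepsilon}=\frac{p^2}{\varepsilon}+\frac z2+\frac\varepsilon4. \tag{3.4}$$

*Step 2.* We differentiate $f$. Let $\mu=|m|^2+\varepsilon^2/4$. By (3.4), $z\dot z=z^2/2-w(p^2+\varepsilon^2/4)$. Hence (3.2) gives

$$-\dot U=(S-z^2K)\Big(\frac12+w\Big)+Kz\dot z=\frac S2+w\,(S-\mu K).$$

Since $|\dot m|=1/2$, the derivative of $1/|m|$ is at least $-1/(2|m|^2)$. Therefore

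$$\dot f\ \ge\ \frac12-w-\frac{c}{2|m|^2}+\frac{qS}{2}+qw\,(S-\mu K).$$

As $\varepsilon\to0$, we have $|m|\to1$, $\mu\to1$ and $Q\to q$, uniformly over the pairs under consideration. Since $q^2>2$, we have $\mu\le Q^2/2$ for small $\varepsilon$. Then (3.3) yields

$$\dot f\ \ge\ \left[\frac12+\frac qQ-\frac{c}{2|m|^2}\right]+w\left[\frac{2q(Q^2-\mu)}{Q^3}-1\right].$$

The two brackets converge uniformly to

$$\frac{3-c}{2}>0\qquad\text{and}\qquad\frac{\ell^2-1}{\ell^2+1}>0.$$

So both are positive once $\varepsilon$ is small enough. Since $w\ge0$, the theorem follows. ∎

## 4. Nonconvergence of synchronous couplings in the 3-dimensional torus

The first lemma makes $h$ constant far from the ball, at the cost of replacing harmonicity by subharmonicity. This is where we use $c>2q$.

**Lemma 4.1.** *There exist $\rho_2>2$ and a continuous function $g(m,u)$, defined for $m\in\mathbb R^3\setminus\{0\}$ and $|u|=1$, with values in $[-\infty,\infty)$, such that:*

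(i) *$g=h$ for $|m|\le2$, and $g$ is constant for $|m|\ge\rho_2$;*

(ii) *where $m\notin I_u$, the function $g$ is finite and smooth, and $\Delta_mg\ge0$;*

(iii) *$g(m,-u)=g(m,u)$, and $g\le6$ for $|m|\ge1/2$.*

*Proof.* For $|m|>\ell$, (3.1) gives

$$\frac c{|m|}-\frac{2q}{|m|-\ell}\le h(m,u)\le\frac c{|m|}.$$

Since $c>2q$, we can fix $\rho_1>2$ so large that the left-hand side has a positive value $\delta$ at $|m|=\rho_1$. Let $\rho_2=4c/\delta$, which exceeds $\rho_1$. Then $h\ge\delta$ for $|m|=\rho_1$, and $h\le\delta/4$ for $|m|\ge\rho_2$.

Choose a smooth nondecreasing convex function $\chi$ that is constant on $(-\infty,\delta/4]$ and equals the identity on $[\delta/2,\infty)$. A symmetric mollification of $t\mapsto\max(t,3\delta/8)$ will do. Set

$$g=h\quad\text{for }|m|\le\rho_1,\qquad g=\chi(h)\quad\text{for }|m|\ge\rho_1.$$

The two formulas agree near $|m|=\rho_1$, and (i) is clear. For (ii), note that $\Delta_m\chi(h)=\chi''(h)|\nabla_mh|^2\ge0$ off $I_u$. Part (iii) follows from the symmetry of $h$, the bound $h\le c/|m|$, and $\chi(6)=6$. ∎

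Assume from now on that $\rho>\rho_2$. By (i), $g(\cdot,u)$ may be regarded as a function on $\mathbb T_\rho\setminus\{0\}$. On the compact set

$$\Lambda=\{(x,y)\in\overline D\times\overline D:\operatorname{dist}(x,y)\le\varepsilon_0\},$$

define

$$F(x,y)=\log\varepsilon+g(m,u)\quad\text{for }x\neq y,\qquad F(x,x)=-\infty.$$

We have $|m|\ge1/2$ for these pairs, so

$$F(x,y)\le6+\log\operatorname{dist}(x,y)\le6. \tag{4.1}$$

Thus $F:\Lambda\to[-\infty,6]$ is continuous. It is symmetric in $x$ and $y$, and it is finite when $x\neq y$ and $(x,y)$ is not aligned. Near any point where $F$ is finite, its defining formula is smooth on a neighborhood in $\mathbb T_\rho\times\mathbb T_\rho$.

The next lemma says that the distance stays away from 0 for as long as it remains below $\varepsilon_0$.

**Lemma 4.2.** *Suppose that $0<R_0<\varepsilon_0$ and that $(x_0,y_0)$ is not aligned. Let $\tau=\inf\{t\ge0:R_t\ge\varepsilon_0\}$. Then $\inf_{t<\tau}R_t>0$ a.s.*

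*Proof.* Write $F_t=F(X_t,Y_t)$. For an integer $n>|F_0|$, let

$$\tau_n=\inf\{t\le\tau:F_t\le-n\},\qquad \inf\varnothing=\infty.$$

Up to time $\tau\wedge\tau_n$, the pair $(X,Y)$ stays in the compact set $\{F\ge-n\}$, near which $F$ is smooth. The common noise in (1.1) moves only the midpoint. So Itô's formula gives, up to that time,

$$dF_t=\langle\nabla_mg,dB_t\rangle+\tfrac12\Delta_mg\,dt+\langle\nabla_xF,\mathbf n(X_t)\rangle\,dL^X_t+\langle\nabla_yF,\mathbf n(Y_t)\rangle\,dL^Y_t.$$

The first term has a bounded integrand. The second is nonnegative by Lemma 4.1(ii). The third is nonnegative by Theorem 3.1, since $F=f$ near any pair in $\Lambda$ with $x\in\partial D$. The fourth is nonnegative by the symmetry of $F$. Hence $F_{t\wedge\tau\wedge\tau_n}$ is a submartingale, and (4.1) gives

$$F_0\le\mathbb E\,F_{t\wedge\tau\wedge\tau_n}\le6-(n+6)\,\mathbb P(\tau_n\le t).$$

Letting $t\to\infty$, we obtain

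$$\mathbb P(\tau_n<\infty)\le\frac{6-F_0}{n+6},$$

which tends to 0 as $n\to\infty$. So, almost surely, $\tau_n=\infty$ for some $n$. For that $n$, (4.1) shows that $R_t\ge e^{-n-6}$ for all $t<\tau$. ∎

*Proof of Theorem 1.1.* Take any $r_0<1/\rho_2$, so that $\rho>\rho_2$ whenever $r\le r_0$. Let $\tau(s)=\inf\{t\ge s:R_t\ge\varepsilon_0\}$. By Lemma 4.2 and the Markov property, the following holds almost surely for all rational $s\ge0$ at once:

$$\text{if }0<R_s<\varepsilon_0\text{ and }(X_s,Y_s)\text{ is not aligned, then }\inf_{s\le t<\tau(s)}R_t>0. \tag{4.2}$$

Fix a path for which both (4.2) and the conclusion of Lemma 2.1 hold. Let $T=\inf\{t:R_t=0\}$. We have $T\in(0,\infty]$, because $x_0\ne y_0$.

Suppose that either $T<\infty$ or $\lim_{t\to\infty}R_t=0$. In both cases $R_t\to0$ as $t\uparrow T$. Hence $0<R_t<\varepsilon_0$ on some nonempty interval $(t_0,T)$. By Lemma 2.1, this interval contains a rational $s$ such that $(X_s,Y_s)$ is not aligned. Since $\tau(s)\ge T$, (4.2) says that $R$ is bounded away from 0 on $[s,T)$, a contradiction.

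Therefore, almost surely, the processes never meet and $\limsup_{t\to\infty}R_t>0$. ∎

**Remark 4.3.** One can take $r_0=1/12$. Expand $1/|m-su|$ in Legendre polynomials $P_k$ and integrate in $s$. The odd terms vanish and $|P_k|\le1$ on $[-1,1]$, so for $|m|>\ell$,

$$\left|h(m,u)-\frac{c-2q}{|m|}\right|\le\frac{2q\ell^2}{3|m|(|m|^2-\ell^2)}.$$

It follows that $h>0.0099$ for $|m|=6$ and $h<0.009$ for $|m|\ge11$. The construction in Lemma 4.1 therefore works with $\rho_1=6$ and $\rho_2=11$, if $\chi$ is chosen constant below $0.009$ and equal to the identity above $0.0099$.

## Appendix

*Proof of Lemma 3.2.* We have

$$U=\frac1\ell\int_{z-\ell}^{z+\ell}\frac{dt}{\sqrt{p^2+t^2}}.$$

Since $d_+^2-d_-^2=4\ell z$,

$$\partial_zU=\frac1\ell\Big(\frac1{d_+}-\frac1{d_-}\Big)=-zK.$$

The function $t(p^2+t^2)^{-1/2}$ is an antiderivative of $p^2(p^2+t^2)^{-3/2}$. Hence

$$-p\,\partial_pU=\frac1\ell\Big(\frac{z+\ell}{d_+}-\frac{z-\ell}{d_-}\Big)=S+z\,\partial_zU=S-z^2K.$$

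This proves (3.2).

Next, $d_+^2+d_-^2=2Q^2$, so $d_++d_-\le2Q$ and $d_+d_-\le Q^2$. Therefore $S\ge4/(d_++d_-)\ge2/Q$. If $Q^2\ge2\mu$, then

$$S-\mu K=\frac{(d_++d_-)^2-4\mu}{d_+d_-(d_++d_-)}=\frac{2}{d_++d_-}\Big(1+\frac{Q^2-2\mu}{d_+d_-}\Big)\ge\frac1Q\Big(1+\frac{Q^2-2\mu}{Q^2}\Big)=\frac{2(Q^2-\mu)}{Q^3}.$$

This proves (3.3). ∎
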